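\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\boldsymbol A}
\newcommand{\F}{\boldsymbol F}
\newcommand{\Q}{\boldsymbol Q}
\newcommand{\X}{\boldsymbol X}
\newcommand{\Y}{\boldsymbol Y}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
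\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traces and Kato inequality for discontinuous flux]{A short proof of the existence of traces and of the Kato inequality for conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta, De Cicco, De Philippis and Ghiraldin proved that weak entropy solutions of a conservation law with $SBV$ flux have generalized traces on the jump set of the flux, and that any two of them satisfy a Kato inequality with a remainder on that set. We give a short proof of both theorems which uses only standard geometric measure theory and Plancherel's theorem. The proof also shows that the traces are always unique.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the two main theorems of Crasta, De Cicco, De Philippis and Ghiraldin \cite{CDDG}. They concern bounded solutions of
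\begin{equation}\label{eq}
\Div_z\A(z,u)=0\qquad\text{in }\R^n,
\end{equation}
where $\A$ is $C^1$ in $u$ but only $SBV$ in $z$. The choice $z=(t,x)$, $\A=(u,\F)$ gives the evolution equation
\begin{equation}\label{evo}
u_t+\Div_x\F(t,x,u)=0\qquad\text{in }(0,+\infty)\times\R^N.
\end{equation}

For smooth $\F$, the entropy inequalities of Kruzhkov \cite{Kru} make the Cauchy problem for \eqref{evo} well posed. If $\F$ jumps, one must also say which pairs of one-sided values of $u$ are allowed at the jump. In one space dimension such conditions are described by the Riemann solvers of \cite{GNPT} and the dissipative germs of \cite{AKR}. In several dimensions, see \cite{AM,Mit} for regular interfaces and \cite{CDD} for $BV$ solutions. In \cite{CDDG} the solutions are merely bounded and the jump set $\cN$ of the flux is merely rectifiable. Under a genuine nonlinearity assumption on $\cN$ one has the following results, stated precisely in Theorems~\ref{thm:traces} and~\ref{thm:kato}.

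\begin{theorem}[Existence of traces]
A weak entropy solution of \eqref{eq} has unique one-sided traces $u^\pm$ at $\Hn$-almost every point of $\cN$, and they satisfy the Rankine--Hugoniot condition.
\end{theorem}

\begin{theorem}[Generalized Kato inequality]
Any two weak entropy solutions $u,v$ satisfy
\[
\Div_z\big(\sign(u-v)[\A(z,u)-\A(z,v)]\big)\le W(u^\pm,v^\pm)\,\Hn\res\cN,
\]
where $W$ is the jump across $\cN$ of the normal component of the field in parentheses.
\end{theorem}

The first statement is slightly stronger than the one in \cite{CDDG}, which allows an interval of possible traces at points where the solution does not jump.

Let us recall how the traces are obtained in \cite{CDDG}, following De Lellis, Otto and Westdickenberg \cite{DLOW}. One builds the kinetic defect measure, disintegrates it and blows it up. The rescaled solutions are compact by a theorem of Panov \cite[Theorem~6]{Pan10}, which rests on his theory of $H$-measures. A monotonicity argument shows that their limits are constant on half-spaces, and a connectedness argument compares different limits. Panov's theory is also the source of compactness in \cite{Pan07} and in the recent works \cite{EKKM,Mit}; these papers treat degenerate fluxes, which we do not.

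We use none of these steps. We cut the Kruzhkov fluxes at rational levels off on one side of a hypersurface, and work only with the resulting countable family of bounded divergence-measure fields. Their blow-up leads to a linear problem with at most one solution. The problem is invariant under dilations and tangential translations, so its solution is constant on a half-space. This identifies the weak limit of the rescaled solutions. The convergence is strong by Lemma~\ref{lem:comp}, which follows from a one-line heat kernel estimate and a finite covering of the unit sphere.

The idea of letting a weak normal trace determine the blow-up, and of concluding by velocity averaging, is due to Vasseur \cite{Vas}; Talamini \cite{Tal} recently used the same scheme for $2\times2$ systems. Lemma~\ref{lem:comp} is a qualitative averaging lemma of the kind found in \cite{GLPS,Ger,LPT}, and the heat kernel estimate stands in for Murat's lemma \cite{Mur}. Our contribution is an arrangement of these ideas in which no kinetic measure appears, the interface is not flattened, and no compactness theorem has to be quoted.

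For the Kato inequality we double the variables, as in \cite{Kru,CDDG}, and use the cancellation familiar from the commutator lemma of DiPerna and Lions \cite{DL}. In \cite{CDDG} the difference quotients of $\A$ are decomposed following Ambrosio \cite{Amb}, by slicing and equi-integrability. We replace this by a single estimate, Lemma~\ref{lem:taylor}, which is uniform in the state variable because all states share one dominating measure.

Section~\ref{sec:main} contains the assumptions and the precise statements. The traces are constructed in Section~\ref{sec:traces}, the Kato inequality is proved in Section~\ref{sec:kato}, and uniqueness for \eqref{evo} is deduced in Section~\ref{sec:uniq}.

\section{Assumptions on the vector field and main results}\label{sec:main}

A Borel set $S\subset\R^n$ is \emph{rectifiable} if countably many graphs of $C^1$ functions, defined on hyperplanes, cover $\Hn$-almost all of it. We orient it by a Borel unit normal $\nu$. Once $z_0\in S$ is fixed, we write
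\[
f_r(z):=f(z_0+rz),\qquad H^\pm:=\{z:\pm z\cdot\nu(z_0)>0\},\qquad \Pi:=\nu(z_0)^\perp .
\]
Radon measures may be signed and are only locally finite, and $\sign0=0$. We recall two standard facts, see \cite[(2.41) and Theorem~2.83]{AFP}.
\begin{itemize}
\item[(D1)] If $\lambda\ge0$ is a Radon measure and $\lambda(E)=0$, then $\lambda(B_r(z))=o(r^{n-1})$ for $\Hn$-a.e.\ $z\in E$.
\item[(D2)] If $S$ is rectifiable and $\lambda=h\,\Hn\res S$ is a Radon measure, then for $\Hn$-a.e.\ $z_0\in S$ we have $r^{1-n}\lambda(z_0+r\,\cdot)\wsto h(z_0)\Hn\res\Pi$ as $r\downarrow0$.
\end{itemize}

\subsection{Structural assumptions on the vector field}

Let $\A:\R^n\times\R\to\R^n$ be bounded on $\R^n\times I$ for every bounded interval $I$. We denote by $D\A(\cdot,k)$ the distributional derivative in $z$ and by $\nabla\A(\cdot,k)$ the density of its absolutely continuous part. We assume that there are a Lebesgue null set $\mathcal C$, a constant $M$, a modulus of continuity $\omega$ and $g\in L^1(\R^n)$ such that, for all $z\notin\mathcal C$ and $k,l\in\R$,
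\begin{itemize}
\item[(H1)] $\A(z,\cdot)\in C^1(\R;\R^n)$ and $\A(\cdot,k)\in SBV_\loc(\R^n;\R^n)$;
\item[(H2)] $|\partial_k\A(z,k)|\le M$;
\item[(H3)] $|\partial_k\A(z,k)-\partial_k\A(z,l)|\le\omega(|k-l|)$;
\item[(H4)] $|\nabla\A(z,k)-\nabla\A(z,l)|\le g(z)|k-l|$;
\item[(H5)] the least upper bound $\sigma$ of the measures $|D\A(\cdot,k)|$, $k\in\R$, is finite.
\end{itemize}
These are the assumptions of \cite{CDDG}, with boundedness and (H1) localized so that $\A=(u,\F)$ is allowed. We set $\A$ and $\nabla\A$ equal to zero on $\mathcal C$. Let $\sigma^s$ be the singular part of $\sigma$, and let
\[
\cN:=\Big\{z:\ \liminf_{r\downarrow0}r^{1-n}\sigma(B_r(z))>0\Big\}.
\]
The next lemma is essentially contained in \cite{ACDD}. We include a proof.

\begin{lemma}\label{lem:flux}
The set $\cN$ is rectifiable and $\sigma^s(\R^n\setminus\cN)=0$. For $\Hn$-a.e.\ $z_0\in\cN$ there are $M$-Lipschitz functions $\A^\pm(z_0,\cdot)\in C^1(\R;\R^n)$ such that, for every bounded interval $I$,
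\begin{equation}\label{Atrace}
\one_{H^\pm}(z)\sup_{k\in I}|\A(z_0+rz,k)-\A^\pm(z_0,k)|\to0\qquad\text{in }L^1_\loc(\R^n)\text{ as }r\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of the least upper bound, some countable subfamily of the $|D\A(\cdot,k)|$ has a least upper bound with the same finite mass as $\sigma$, hence equal to $\sigma$. The union $J$ of the corresponding jump sets is rectifiable, and (H1) gives $\sigma\ll\mathcal L^n+\Hn\res J$. Thus $\sigma^s=\theta\,\Hn\res J$, and we shrink $J$ so that $\theta>0$ on it. The absolutely continuous part of $\sigma$ has zero $(n-1)$-density at its Lebesgue points and, by (D1), at $\Hn$-almost every other point. By (D1) and (D2), the $(n-1)$-density of $\sigma^s$ is zero $\Hn$-a.e.\ outside $J$ and positive $\Hn$-a.e.\ in $J$. So $\cN=J$ up to an $\Hn$-null set.

At $\Hn$-a.e.\ $z_0\in\cN$, the $BV$ functions $\A(\cdot,k)$, $k\in\mathbb Q$, all have one-sided traces \cite[Theorem~3.77]{AFP}. The means of $\A(z_0+r\,\cdot,k)$ over $B_1\cap H^\pm$ therefore converge for rational $k$. By (H2), (H3) and the Arzel\`a--Ascoli theorem they converge in $C^1_\loc(\R)$, and we call the limits $\A^\pm(z_0,\cdot)$. The supremum in \eqref{Atrace} exceeds the maximum over a finite rational $\delta$-net of $I$ by at most $2M\delta$, and \eqref{Atrace} follows.
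\end{proof}

As in \cite{CDDG}, we assume genuine nonlinearity on $\cN$: for $\Hn$-a.e.\ $z\in\cN$,
\begin{equation}\tag{GNL}
\mathcal L^1\big(\{k:\ \partial_k\A^\pm(z,k)\cdot e=0\}\big)=0\qquad\text{for every }e\in S^{n-1}.
\end{equation}

\subsection{Main results}

The Kruzhkov flux is
\[
\Q(z,p,q):=\sign(p-q)[\A(z,p)-\A(z,q)]=\A(z,p\vee q)-\A(z,p\wedge q),
\]
and $\Q^\pm$ is defined in the same way from $\A^\pm$.

\begin{definition}[Weak entropy solutions]
A distributional solution $u\in L^\infty(\R^n)$ of \eqref{eq} is a \emph{weak entropy solution} (WES) if there is a Radon measure $\mu\ge0$, concentrated on $\cN$, such that
\begin{equation}\label{ent}
\Div_z\Q(z,u,k)+\sign(u-k)\tr\nabla\A(z,k)\le\mu\qquad\text{for every }k\in\R.
\end{equation}
\end{definition}

\begin{definition}[Traces]
A bounded function or vector field $f$ has \emph{traces} $f^\pm$ at a point $z_0$ of a rectifiable set if $f_r\to f^-\one_{H^-}+f^+\one_{H^+}$ in $L^1_\loc(\R^n)$ as $r\downarrow0$.
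\end{definition}

\begin{theorem}[Existence of traces]\label{thm:traces}
Assume {\rm(H1)--(H5)} and {\rm(GNL)}. Every WES $u$ has traces $u^\pm$ at $\Hn$-a.e.\ $z_0\in\cN$, and
\begin{equation}\label{RH}
\A^-(z_0,u^-)\cdot\nu(z_0)=\A^+(z_0,u^+)\cdot\nu(z_0).
\end{equation}
\end{theorem}

In \cite[Theorem~2.5]{CDDG} the set $\Gamma_{u,\cN}(z_0)$ of pairs attained along \emph{some} sequence $r_j\downarrow0$ is shown to be a single pair or a segment of the diagonal, and to satisfy \eqref{RH}. Theorem~\ref{thm:traces} says that it is always a single pair. The next statement contains \cite[Theorem~2.6]{CDDG}.

\begin{theorem}[Generalized Kato inequality]\label{thm:kato}
Assume {\rm(H1)--(H5)} and {\rm(GNL)}, and let $u,v$ be WES. Then $\Div_z\Q(z,u,v)$ is a Radon measure. It is non-positive on $\R^n\setminus\cN$, and its restriction to $\cN$ is $W\,\Hn\res\cN$, where
\[
W=W(u^\pm,v^\pm):=\big[\Q^+(z,u^+,v^+)-\Q^-(z,u^-,v^-)\big]\cdot\nu .
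\]
In particular $\Div_z\Q(z,u,v)\le W\,\Hn\res\cN$.
\end{theorem}

Both proofs are local, so they apply equally to solutions defined in an open subset of $\R^n$. This yields the uniqueness results \cite[Theorems~2.9 and~2.11]{CDDG}. Following \cite{AKR}, a \emph{dissipative germ} at $z\in\cN$ is a set of pairs satisfying \eqref{RH}, any two of which give $W\le0$.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $\A=(u,\F)$ satisfy {\rm(H1)--(H5)} and {\rm(GNL)}, and let $u,v\in C([0,+\infty);L^1(\R^N))$ be bounded WES of \eqref{evo}. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] at $\mathcal H^N$-a.e.\ point of $\cN\cap\{t>0\}$ the traces of $u$ and of $v$ lie in a common dissipative germ;
\item[(b)] $\F(\cdot,k)\in W^{1,1}_\loc$ for every $k$.
\end{itemize}
Then $\|u(T)-v(T)\|_{L^1}\le\|u(0)-v(0)\|_{L^1}$ for every $T>0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:traces}}\label{sec:traces}

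We need two lemmas. The first collects classical properties of divergence-measure fields, see \cite{Anz,CF,ACM}.

\begin{lemma}\label{lem:div}
Let $\X\in L^\infty(\R^n;\R^n)$ and suppose that $\alpha=\Div\X$ is a Radon measure.
\begin{itemize}
\item[(i)] If $\Omega$ is one side of a $C^1$ graph, then $\Div(\one_\Omega\X)$ is a Radon measure.
\item[(ii)] If $S$ is rectifiable, then $\alpha\res S=h\,\Hn\res S$ for a Borel function $h$, and for $\Hn$-a.e.\ $z_0\in S$
\[
\Div(\X_r)\wsto h(z_0)\,\Hn\res\Pi\qquad\text{as Radon measures, as }r\downarrow0.
\]
If $\X$ has traces at such a point, then $h(z_0)=(\X^+-\X^-)\cdot\nu(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f_\eps$ are mollifications of $\one_\Omega\in BV_\loc$, the measures $\Div(f_\eps\X)=f_\eps\alpha+\X\cdot\nabla f_\eps$ have locally bounded mass as $\eps\downarrow0$.

(ii) Radial test functions increasing to $\one_{B_r(z)}$ give $|\alpha(B_r(z))|\le Cr^{n-1}$. By Besicovitch's differentiation theorem, $|\alpha|(B_r(z))\le2|\alpha(B_r(z))|$ for $|\alpha|$-a.e.\ $z$ and all small $r$. Hence $|\alpha|\ll\Hn$ by \cite[Theorem~2.56]{AFP}, and $h$ exists. Since $\Div(\X_r)=r^{1-n}\alpha(z_0+r\,\cdot)$, the convergence follows from (D2) for $\alpha\res S$ and (D1) for $|\alpha|\res(\R^n\setminus S)$. The last claim follows by taking the divergence of $\X^-\one_{H^-}+\X^+\one_{H^+}$.
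\end{proof}

The second lemma turns weak into strong convergence. It is proved at the end of the section.

\begin{lemma}[Compactness]\label{lem:comp}
Let $I$ be a bounded interval and $\Psi$ a dense subset of $L^2(I)$. Let $\ba\in L^\infty(I;\R^n)$ be such that, for every $e\in S^{n-1}$, $\ba\cdot e\ne0$ a.e.\ in $I$. Let $\chi_j\wsto\chi$ in $L^\infty(\R^n\times I)$. Suppose that for every $\psi\in\Psi$ there are uniformly bounded fields $\X^\psi_j$, whose divergences are measures of locally uniformly bounded mass, such that
\[
\int_I\psi(k)\ba(k)\chi_j(\cdot,k)\,dk-\X^\psi_j\to0\qquad\text{in }L^2_\loc(\R^n).
\]
Then $\int_I\chi_j\,dk\to\int_I\chi\,dk$ in $L^2_\loc(\R^n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
Fix $L>\|u\|_\infty$ and set $I=(-L,L)$. Let $\Psi$ be the countable set of rational linear combinations of the functions $\one_{(p,q)}$, with $p<q$ in $I\cap\mathbb Q$. It is dense in $L^2(I)$.

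\medskip\noindent
\emph{Step 1 (One-sided blow-up).}
For $\psi\in\Psi$ define
\[
\Y^\psi(z):=\int_I\psi(k)\sign(u(z)-k)\,\partial_k\A(z,k)\,dk .
\]
If $\psi=\one_{(p,q)}$, then $\Y^\psi=\Q(z,u,p)-\Q(z,u,q)$. Non-negative distributions are measures, so \eqref{ent} shows that $\Div\Y^\psi$ is a Radon measure for every $\psi\in\Psi$.

Let $\Sigma$ be one of the countably many $C^1$ graphs covering $\cN$, let $\Omega$ be either of its two sides, and set $\X^\psi:=\one_\Omega\Y^\psi$. By Lemma~\ref{lem:div}, at $\Hn$-a.e.\ $z_0\in\cN\cap\Sigma$ there are numbers $h_\psi$ such that
\begin{equation}\label{blow1}
\Div(\X^\psi_r)\wsto h_\psi\,\Hn\res\Pi\qquad\text{for every }\psi\in\Psi .
\end{equation}
Fix such a point at which, in addition, $\nu(z_0)$ is normal to $\Sigma$ and \eqref{Atrace} and (GNL) hold. Then $(\one_\Omega)_r$ tends in $L^1_\loc$ to $\one_{H^+}$ or $\one_{H^-}$. The two cases are symmetric and we treat the first. Since $\Omega$ can be either side of $\Sigma$, the traces exist once we show that
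\begin{equation}\label{goal}
(\one_\Omega u)_r\to u^+\one_{H^+}\quad\text{in }L^1_\loc(\R^n)\text{ for some constant }u^+ .
\end{equation}
Put
\[
\ba(k):=\partial_k\A^+(z_0,k),\qquad\chi_r(z,k):=\one_\Omega(z_0+rz)\sign(u(z_0+rz)-k),
\]
so that $\int_I\chi_r\,dk=2(\one_\Omega u)_r$. For every $\psi\in\Psi$,
\begin{equation}\label{blow2}
\int_I\psi\,\ba\,\chi_r\,dk-\X^\psi_r\to0\qquad\text{in }L^2_\loc(\R^n).
\end{equation}
Indeed, for $\psi=\one_{(p,q)}$ the formula above in terms of $\Q$, and its analogue for $\Q^+$, bound the difference by $4(\one_\Omega)_r\sup_{k\in I}|\A(z_0+r\,\cdot,k)-\A^+(z_0,k)|$. This function is uniformly bounded and tends to zero in $L^1_\loc$ by \eqref{Atrace}.

\medskip\noindent
\emph{Step 2 (The weak limit).}
By \eqref{blow1} and \eqref{blow2}, every weak$^*$ cluster point $\chi\in L^\infty(\R^n\times I)$ of $\chi_r$ as $r\downarrow0$ solves
\begin{equation}\label{limit}
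\chi=0\ \text{ in }H^-\times I,\qquad
\Div\int_I\psi\,\ba\,\chi\,dk=h_\psi\,\Hn\res\Pi\ \text{ in }\mathcal D'(\R^n)\quad\text{for all }\psi\in\Psi .
\end{equation}
This problem has at most one bounded solution. To see this, let $d$ be the difference of two solutions. Since $\Psi$ is dense, for each $\varphi\in C^1_c(\R^n)$ we have $\int d(z,k)\,\ba(k)\cdot\nabla\varphi(z)\,dz=0$ for a.e.\ $k$. Letting $\varphi$ run through a countable dense family, we find that for a.e.\ $k$ the function $d(\cdot,k)$ is invariant under translations along $\ba(k)$. It vanishes on $H^-$, and the translates of $H^-$ along $\ba(k)$ exhaust $\R^n$ whenever $\ba(k)\cdot\nu(z_0)\neq0$. Thus $d=0$ by (GNL).

It follows that the whole family $\chi_r$ converges weakly$^*$ to $\chi$. Moreover, for $\lambda>0$ and $\tau\in\Pi$ the function $\chi(\lambda z+\tau,k)$ also solves \eqref{limit}, with the same $h_\psi$, and so it equals $\chi$. Hence $\int_I\chi\,dk$ depends only on $z\cdot\nu(z_0)$ and is homogeneous of degree zero. That is, $\int_I\chi\,dk=2u^+\one_{H^+}$ for a constant $u^+$.

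\medskip\noindent
\emph{Step 3 (Strong convergence and the Rankine--Hugoniot condition).}
Along any sequence $r_j\downarrow0$, the measures in \eqref{blow1} have locally bounded mass. By \eqref{blow2} and (GNL), Lemma~\ref{lem:comp} applies and gives \eqref{goal}. So $u$ has traces $\Hn$-a.e.\ on $\cN$.

If any function $f$ with $\|f\|_\infty<L$ has traces $f^\pm$ at a point $z_0$ where \eqref{Atrace} holds, then
\begin{equation}\label{compose}
z\mapsto\A(z,f(z))\quad\text{has traces}\quad\A^\pm(z_0,f^\pm),
\end{equation}
because $|\A(z,f(z))-\A^\pm(z_0,f^\pm)|\le\sup_{k\in I}|\A(z,k)-\A^\pm(z_0,k)|+M|f(z)-f^\pm|$. Lemma~\ref{lem:div}(ii), applied to the divergence-free field $\A(z,u)$, now gives \eqref{RH}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The hypotheses are preserved if we multiply everything by a cut-off function of $z$. We may therefore assume that all supports lie in one ball. Let $U_j=\int_I\chi_j\,dk$, and let a hat denote the unitary Fourier transform in $z$. The $\widehat U_j$ are uniformly bounded and converge pointwise to the transform of $\int_I\chi\,dk$. By Plancherel's theorem it suffices to prove
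\begin{equation}\label{tails}
\lim_{R\to\infty}\limsup_{j\to\infty}\|\widehat U_j\|_{L^2(|\xi|>R)}=0 .
\end{equation}

Let $\X$ be a bounded, compactly supported field such that $\alpha=\Div\X$ is a measure, and let $P_t$ be the heat kernel. Since $P_t*\alpha=\sum_i\partial_iP_t*X_i$ and $\|\nabla P_t\|_{L^1}=Ct^{-1/2}$,
\[
\int|\xi\cdot\widehat\X(\xi)|^2e^{-t|\xi|^2}d\xi=\int P_t*\alpha\;d\alpha\le Ct^{-1/2}\|\X\|_\infty|\alpha|(\R^n).
\]
Integrate over $0<t<R^{-2}$. As $\int_0^{R^{-2}}|\xi|^2e^{-t|\xi|^2}dt\ge\frac12$ for $|\xi|>R$, we obtain
\begin{equation}\label{heat}
\int_{|\xi|>R}\Big|\frac{\xi}{|\xi|}\cdot\widehat\X(\xi)\Big|^2d\xi\le\frac CR\,\|\X\|_\infty\,|\Div\X|(\R^n).
\end{equation}

Now fix $\delta>0$. For each $e\in S^{n-1}$, the products of $\ba\cdot e$ with the functions $\one_{\{|\ba\cdot e|>\eta\}}/(\ba\cdot e)\in L^2(I)$ tend to $1$ in $L^2(I)$ as $\eta\downarrow0$. Hence the open sets
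\[
\big\{e\in S^{n-1}:\ \|1-\psi\,\ba\cdot e\|_{L^2(I)}<\delta\big\},\qquad\psi\in\Psi,
\]
cover the sphere. Let $\psi_1,\dots,\psi_m$ give a finite subcover. By the Cauchy--Schwarz inequality,
\[
\Big|\int_If\,dk\Big|\le\delta\|f\|_{L^2(I)}+\sum_{i=1}^m\Big|e\cdot\int_I\psi_i\,\ba\,f\,dk\Big|\qquad\text{for all }f\in L^2(I;\mathbb C),\ e\in S^{n-1}.
\]
We take $f=\widehat\chi_j(\xi,\cdot)$ and $e=\xi/|\xi|$, and compute the $L^2$ norm over $\{|\xi|>R\}$. Plancherel's theorem and \eqref{heat} for the fields $\X_j^{\psi_i}$ yield
\[
\|\widehat U_j\|_{L^2(|\xi|>R)}\le\delta\|\chi_j\|_{L^2}+\sum_{i=1}^m\Big\|\int_I\psi_i\,\ba\,\chi_j\,dk-\X_j^{\psi_i}\Big\|_{L^2}+C_\delta R^{-1/2},
\]
with $C_\delta$ independent of $j$ and $R$. Letting $j\to\infty$, then $R\to\infty$, then $\delta\to0$ proves \eqref{tails}.
\end{proof}

\begin{remark}
The inequality \eqref{ent} was used only to know that $\Div_z\Q(z,u,k)$ is a Radon measure for each rational $k$. Neither its sign nor a bound uniform in $k$ plays a role.
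\end{remark}

\section{Proof of Theorem~\ref{thm:kato}}\label{sec:kato}

Fix a bounded open interval $I$ containing the closures of the ranges of $u$ and $v$. For $z,h\in\R^n$ set
\begin{align*}
\Delta(z,h)&:=\sup_{k\in I}|\nabla\A(z+h,k)-\nabla\A(z,k)|,\\
T(z,h)&:=\sup_{k\in I}|\A(z+h,k)-\A(z,k)-\nabla\A(z,k)h| .
\end{align*}
By continuity in $k$, both suprema can be taken over rational $k$. The following lemma, whose proof we postpone, controls the errors in the doubling of variables.

\begin{lemma}\label{lem:taylor}
For every non-negative $\varphi\in C_c(\R^n)$,
\[
\lim_{h\to0}\int\Delta(z,h)\,dz=0,\qquad\limsup_{h\to0}\frac1{|h|}\int\varphi(z)\,T(z,h)\,dz\le\int\varphi\,d\sigma^s .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
Adding the two measures, we may assume that $u$ and $v$ satisfy \eqref{ent} with the same $\mu$.

\medskip\noindent
\emph{Step 1 (Doubling of variables).}
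Take non-negative $\varphi\in C_c^\infty(\R^n)$ and $\rho\in C^\infty_c(B_1)$ with $\int\rho=1$, and let $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. We use the test function $\varphi(x)\rho_\eps(y-x)$ twice: in \eqref{ent} for $u$, in the variable $x$ with $k=v(y)$, and in \eqref{ent} for $v$, in the variable $y$ with $k=u(x)$. We integrate each inequality in the remaining variable and add them, recalling that $\Q$ is symmetric in its last two arguments. Writing $y=x+\eps w$, we get
\begin{equation}\label{double}
-\iint\rho(w)\,\Q(x,u(x),v(y))\cdot\nabla\varphi(x)\,dw\,dx\le\int(\varphi+\varphi*\rho_\eps)\,d\mu+\iint\varphi(x)K_\eps(x,w)\,dw\,dx,
\end{equation}
where
\begin{align*}
K_\eps(x,w):={}&\nabla\rho(w)\cdot\frac{\Q(y,u(x),v(y))-\Q(x,u(x),v(y))}{\eps}\\
&+\rho(w)\sign(u(x)-v(y))\tr\big[\nabla\A(y,u(x))-\nabla\A(x,v(y))\big].
\end{align*}
Since $\Q$ is $M$-Lipschitz in its last argument, the left-hand side of \eqref{double} converges to $-\int\Q(x,u,v)\cdot\nabla\varphi\,dx$ as $\eps\downarrow0$.

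\medskip\noindent
\emph{Step 2 (The remainder).}
Consider the matrix
\[
G(x,p,q):=\sign(p-q)[\nabla\A(x,p)-\nabla\A(x,q)]=\nabla\A(x,p\vee q)-\nabla\A(x,p\wedge q),
\]
which is $g(x)$-Lipschitz in $q$ by (H4). The difference quotient in $K_\eps$ differs from $G(x,u(x),v(y))w$ by at most $2T(x,\eps w)/\eps$. The factor multiplying $\rho(w)$ differs from $\tr G(x,u(x),v(y))$ by at most $C\Delta(x,\eps w)$. Let $G_0(x):=G(x,u(x),v(x))$. Then, for $|w|\le1$,
\[
\big|K_\eps(x,w)-\Div_w\big(\rho(w)G_0(x)w\big)\big|\le C\Big(\frac{T(x,\eps w)}\eps+\Delta(x,\eps w)+g(x)|v(x+\eps w)-v(x)|\Big),
\]
with $C$ depending only on $\rho$ and $n$, while for $|w|>1$ both terms on the left vanish. The divergence has zero integral in $w$. Also $\int\varphi(x)g(x)|v(x+h)-v(x)|\,dx\to0$ as $h\to0$, because $v$ is bounded and $g$ can be approximated in $L^1$ by bounded functions. By Lemma~\ref{lem:taylor},
\[
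\limsup_{\eps\downarrow0}\iint\varphi(x)K_\eps(x,w)\,dw\,dx\le C\int\varphi\,d\sigma^s .
\]
Passing to the limit in \eqref{double}, we conclude that
\begin{equation}\label{rough}
\Div_z\Q(z,u,v)\le2\mu+C\sigma^s\qquad\text{in }\mathcal D'(\R^n).
\end{equation}

\medskip\noindent
\emph{Step 3 (The part on $\cN$).}
By \eqref{rough}, $\Div_z\Q(z,u,v)$ is a Radon measure. It is non-positive outside $\cN$, since $\mu$ and $\sigma^s$ are concentrated on $\cN$. By Theorem~\ref{thm:traces}, the functions $u\vee v$ and $u\wedge v$ have traces $u^\pm\vee v^\pm$ and $u^\pm\wedge v^\pm$ at $\Hn$-almost every point of $\cN$. By \eqref{compose}, the field $\Q(z,u,v)$ then has traces $\Q^\pm(z,u^\pm,v^\pm)$. Lemma~\ref{lem:div}(ii) identifies the restriction of its divergence to $\cN$ as $W\,\Hn\res\cN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
If $Z$ is a finite $\delta$-net of $I$, then by (H4)
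\[
\int\Delta(z,h)\,dz\le2\delta\|g\|_{L^1}+\sum_{k\in Z}\|\nabla\A(\cdot+h,k)-\nabla\A(\cdot,k)\|_{L^1}.
\]
The first claim follows from the continuity of translations in $L^1$.

For every $k\in I$ and every bounded Borel set $E$,
\[
\int_E[\A(z+h,k)-\A(z,k)]\,dz=\int_0^1D\A(\cdot,k)(E+th)\,h\,dt ,
\]
since the two sides define measures with the same action on smooth test functions. We subtract $\int_E\nabla\A(z,k)h\,dz$ and use $|D^s\A(\cdot,k)|\le\sigma^s$ to obtain
\[
\Big|\int_E[\A(z+h,k)-\A(z,k)-\nabla\A(z,k)h]\,dz\Big|\le\lambda(E):=|h|\int_0^1\Big(\int_E\Delta(z,th)\,dz+\sigma^s(E+th)\Big)dt .
\]
The finite measure $\lambda$ does not depend on $k$. At almost every $z$, the density of its absolutely continuous part bounds the modulus of the integrand on the left for all rational $k\in I$ at once, and hence bounds $T(z,h)$. Therefore
\[
\frac1{|h|}\int\varphi\,T(z,h)\,dz\le\frac1{|h|}\int\varphi\,d\lambda=\int_0^1\Big(\int\varphi(z)\Delta(z,th)\,dz+\int\varphi(z-th)\,d\sigma^s(z)\Big)dt,
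\]
and the right-hand side tends to $\int\varphi\,d\sigma^s$ as $h\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniq}}\label{sec:uniq}

In case (a) we have $W\le0$ by the definition of a germ. In case (b) we have $\sigma^s=0$, so $\mathcal H^N(\cN)=0$ by the proof of Lemma~\ref{lem:flux}. In both cases Theorem~\ref{thm:kato} gives
\[
\partial_t|u-v|+\Div_x\big(\sign(u-v)[\F(t,x,u)-\F(t,x,v)]\big)\le0\qquad\text{for }t>0,
\]
and the field under the divergence is bounded by $M|u-v|$. We test with $\theta(t)\zeta(x/R)$, where $0\le\theta\in C_c^\infty(0,+\infty)$ and $\zeta$ is a cut-off equal to $1$ near the origin. Letting $R\to\infty$ we find $\int\theta'(t)\|u(t)-v(t)\|_{L^1}\,dt\ge0$. The continuous function $t\mapsto\|u(t)-v(t)\|_{L^1}$ is therefore non-increasing on $[0,+\infty)$. \qed

\end{document}
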